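\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{RMT}{Riemann Mapping Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathbf L}
\newcommand{\Q}{\mathcal Q}
\newcommand{\RQ}{\mathbb R_{\mathcal Q}}
\newcommand{\Ran}{\mathbb R_{\mathrm{an}}}

\title{Monodromy and the o-minimality of Riemann maps\\ of semianalytic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of two theorems of Kaiser. At a corner of positive angle, the Riemann map onto a bounded semianalytic domain belongs to a quasianalytic class of Ilyashenko. If all corner angles are irrational multiples of $\pi$, it is definable in the o-minimal structure $\RQ$. We derive the required asymptotic expansion from a single monodromy equation, using Cauchy's formula and the logarithm of a matrix. Lehman's theorem on the existence of such an expansion is obtained on the way and is not assumed.
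\end{abstract}

\section*{Introduction}

We start from the classical

\begin{RMT}
Every simply connected domain $\Omega\subsetneq\C$ is biholomorphic to the unit disc.
\end{RMT}

It is natural to ask whether the map is tame when the domain is. For semianalytic domains Kaiser \cite{K} gave the following answer, in terms of the o-minimal structure $\RQ$ of Kaiser, Rolin and Speissegger \cite{KRS}.

\begin{thmA}
Let $\Omega\subset\C$ be a bounded, simply connected, semianalytic domain whose angles at singular boundary points are irrational multiples of $\pi$. Then every Riemann map from $\Omega$ to the unit disc is definable in $\RQ$.
\end{thmA}

The problem lies at the corners. Lehman \cite{Le}, building on work of Lewy \cite{Lw}, found an asymptotic expansion in powers of $z$ and $\log z$ for the mapping function at a corner between two regular analytic arcs. To apply \cite{KRS} one needs more: the map has to continue to a so-called quadratic domain in the Riemann surface of the logarithm, and the expansion has to hold there. Functions with these properties form a quasianalytic class used by Ilyashenko \cite{I}. Most of \cite{K} is devoted to the next result.

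\begin{thmB}
Let $\Phi$ be a Riemann map from the upper half plane onto a bounded semianalytic domain, sending $0$ to a corner of positive angle. Then the germ of $\Phi$ at $0$ belongs to Ilyashenko's class. If the angle is an irrational multiple of $\pi$, its expansion has no logarithms.
\end{thmB}

The only earlier proof known to us is the one in \cite{K}. It takes Lehman's theorem as input, constructs an infinite sequence of reflections in new arcs, controls these by the distortion theory of univalent functions, and carries the error term of the expansion through all of them by recursive estimates. None of this is needed here.

Our argument runs as follows. A suitable root $F$ of $\Phi$ satisfies
\[
F(e^{2\pi i}z)=g(F(z)), \tag{$\dagger$}
\]
where the holomorphic germ $g$ is the product of the reflections in the two sides of the corner. Iterating $g$ continues $F$. Up to a small error, $(\dagger)$ is a \emph{linear} equation for the vector $(F,F^2,\dots,F^N)$, with a constant matrix $e^{2\pi iA}$. After multiplication by $z^{-A}$ this vector is almost single valued, so by Cauchy's formula it is almost a polynomial. This gives the whole expansion at once, for all positive angles. Logarithms can only come from Jordan blocks of $A$, and for irrational angles there are none of size greater than one.

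The ingredients have a history. Continuation by repeated reflection is used in \cite{Le,K}. The germ $g$ is the classical invariant of a curvilinear angle, going back to Kasner and Pfeiffer; see \cite{R}. Relations like $(\dagger)$ are familiar for Dulac maps of saddles \cite[\S2.2]{G}, and Dulac germs are studied through their monodromy in \cite{PRT}. Passing to the vector of powers is Carleman's linearization, the factor $z^{-A}$ comes from Fuchs's theory of regular singular points, and Lemma~\ref{cauchy} is an estimate of Cauchy--Heine type. Our contribution is to combine these into a direct proof that $(\dagger)$ forces membership in Ilyashenko's class (Theorem~\ref{mono}). The use of roots to regularize the boundary follows \cite{K}, as does the short deduction of Theorem~A from Theorem~B. As in \cite{K}, that deduction quotes the general properties of $\RQ$ from \cite{KRS}; the proof of Theorem~B does not use them.

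The preliminaries list the standard facts we need. Section~1 describes corners, Section~2 proves Theorem~B, and Section~3 proves Theorem~A and its version for unbounded domains.

\paragraph{Notation.}
We identify $\C$ with $\R^2$, and write $\HH$ for the open upper half plane and $B(a,r)$ for an open disc. A Riemann map is a biholomorphic map between simply connected domains. The $k$-th iterate of a map $g$ is $g^{\circ k}$. Symbols $O$ and $o$ refer to the modulus of the variable tending to $0$, uniformly in its argument on the set under consideration.

\section*{Preliminaries}

\paragraph{a) Semianalytic sets and o-minimal structures.}
We refer to \cite{DM} for the terminology. Bounded semianalytic sets, and restrictions of analytic functions to compact boxes or discs, are definable in the o-minimal structure $\Ran$. A bounded function on $]0,\delta[$ definable in $\Ran$ is given near $0$ by a convergent power series in $r^{1/d}$, for some positive integer $d$ \cite[p.~192]{D}. The structure $\RQ$ is an o-minimal expansion of $\Ran$ \cite{KRS}.

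\paragraph{b) Boundary values of Riemann maps.}
We use the following classical facts.
\begin{itemize}
\item[(B1)] A Riemann map from the unit disc onto a domain with locally connected boundary in the Riemann sphere extends continuously to the closed disc. For a Jordan domain the extension is a homeomorphism of the closures (Carath\'eodory; see \cite[\S17]{M}).
\item[(B2)] Let $G$ be a domain with $\HH\cap B(0,\rho)\subset G\subset\HH$, and let $F$ map $G$ biholomorphically onto a Jordan domain $D$. Then $F$ extends continuously and injectively to $G\,\cup\,]-\rho,\rho[$, and it maps the interval into $\partial D$.
\end{itemize}
When $D$ is the disc, (B2) is a standard consequence of the reflection principle \cite[Ch.~6, \S1.3]{A}. The general case follows by composing with the homeomorphism in (B1).

\section{Corners and their angles}

Let $\Omega$ be a bounded, simply connected, semianalytic domain and let $x\in\partial\Omega$. Apply cell decomposition to $\partial\Omega$ in polar coordinates centred at $x$. For small $\delta$, the set $\partial\Omega\cap B(x,\delta)$ consists of finitely many arcs issuing from $x$, and along each of them the argument is a convergent Puiseux series in the radius. There is at least one arc, since $\Omega$ is simply connected. In particular $\partial\Omega$ is locally connected, and each component of $\Omega\cap B(x,\delta)$ has the form
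\begin{equation}\label{corner}
C=\{x+re^{i\varphi}\mid 0<r<\delta,\ \vartheta_1(r^{1/d})<\varphi<\vartheta_2(r^{1/d})\}.
\end{equation}
Here $\vartheta_1,\vartheta_2$ are real analytic near $[0,\delta^{1/d}]$, and $\vartheta_1<\vartheta_2\le\vartheta_1+2\pi$ on $]0,\delta^{1/d}]$. Replacing $d$ by a multiple, we always assume $d\ge3$.

\begin{definition}
We call $C$ a \emph{corner} of $\Omega$ at $x$. Its \emph{angle} is $\vartheta_2(0)-\vartheta_1(0)\in[0,2\pi]$. The corner is \emph{singular} if $\partial C$ is not a real analytic manifold at $x$.
\end{definition}

Singular corners occur only at singular points of $\partial\Omega$. The set $\sphericalangle(\Omega,x)$ of \cite[Definition~1.1]{K} consists of the angles of the singular corners at $x$.

\begin{remark}\label{attached}
By (B1), a Riemann map $\Phi\colon\HH\to\Omega$ extends continuously to $\overline\HH$. For small $\rho$ the connected set $\Phi(\HH\cap B(0,\rho))$ therefore lies in one corner at $\Phi(0)$. We say that this corner is \emph{attached} to $0$.
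\end{remark}

\section{Riemann maps and Ilyashenko's class}

Let $\LL=\R_{>0}\times\R$ be the Riemann surface of the logarithm. For $z=(r,\varphi)\in\LL$ put
\[
|z|=r,\quad \arg z=\varphi,\quad \log z=\log r+i\varphi,\quad z^\beta=e^{\beta\log z},\quad \tau z=(r,\varphi+2\pi).
\]
We identify $\overline\HH\setminus\{0\}$ with $\{0\le\arg z\le\pi\}$. Derivatives and polynomials refer to the local coordinate $re^{i\varphi}$. We write
\[
S(a,\rho)=\{z\in\LL\mid |z|\le\rho,\ |\arg z|\le a\}.
\]

\begin{definition}[compare {\cite[Definitions 2.1, 2.6, 2.7]{K}}]
A \emph{standard quadratic domain} is a set $\{(r,\varphi)\mid r<c\exp(-c'\sqrt{|\varphi|})\}$ with $c,c'>0$. The class $\Q^{\log}$ consists of the holomorphic functions $f$ on such domains for which there is a formal series $\sum_{\beta\ge0}P_\beta(\log z)z^\beta$ as follows. The $P_\beta$ are complex polynomials and $P_0$ is constant. For each $R>0$, only finitely many $P_\beta$ with $\beta\le R$ are nonzero, and
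\begin{equation}\label{expansion}
f(z)-\sum_{\beta\le R}P_\beta(\log z)z^\beta=o(|z|^R)
\end{equation}
on some standard quadratic domain. If all $P_\beta$ are constant, we write $f\in\Q$. Functions that agree on a standard quadratic domain are identified.
\end{definition}

\begin{remark}\label{logs}
On a standard quadratic domain $\arg z=O(\log^2|z|)$, so $\log z=O(|z|^{-\eta})$ for every $\eta>0$. Hence a term $P(\log z)z^\beta$ with $\beta>R$ is $o(|z|^R)$. Multiplying expansions, we see that $\Q^{\log}$ and $\Q$ are $\C$-algebras.
\end{remark}

Here is the precise statement of Theorem~B, which is \cite[Theorem~2.12]{K}.

\begin{theorem}\label{B}
Let $\Phi\colon\HH\to\Omega$ be a Riemann map onto a bounded semianalytic domain, and suppose that the corner attached to $0$ has angle $\theta>0$. Then the germ of $\Phi$ at $0$ extends to an element of $\Q^{\log}$. If $\theta/\pi$ is irrational, this element lies in $\Q$.
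\end{theorem}

We first treat equation $(\dagger)$ by itself. The only analytic tool is Cauchy's estimate for a function that is not quite single valued.

\begin{lemma}\label{cauchy}
Let $u$ be holomorphic near $S(2\pi,\rho)$, with $u(t)=o(|t|^{-1})$. Suppose that, within $S(2\pi,\rho)$,
\[
|u(t)|\le K\quad\text{for }|t|=\rho,\qquad |u(\tau t)-u(t)|\le J(|t|)\quad\text{for }\arg t\le0,
\]
where $J$ is continuous on $]0,\rho]$. Then for $z\in S(\pi,\rho/2)$ and $n\ge0$,
\[
\frac{|u^{(n)}(z)|}{n!}\le\frac{2^{n+1}K}{\rho^{n}}+\frac1{2\pi}\int_0^\rho\frac{J(s)\,ds}{(s+|z|)^{n+1}}.
\]
\end{lemma}

\begin{proof}
Apply Cauchy's formula to the slit annulus $\{\eta\le|t|\le\rho,\ |\arg t-\arg z|\le\pi\}$, whose slit is opposite to $z$. The contribution of the inner circle tends to $0$ with $\eta$. On the outer circle $|t-z|\ge\rho/2$, which gives the first term. The two edges of the slit together contribute the integral of $\pm(u(\tau t)-u(t))/(t-z)^{n+1}$ along the ray $\arg t=\arg z-\pi$. On this ray $|t-z|=|t|+|z|$, which gives the second term.
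\end{proof}

\begin{theorem}\label{mono}
Let $g(w)=\lambda w+O(w^2)$ be holomorphic near $0\in\C$, with $|\lambda|=1$ and $\lambda\ne1$. Let $F$ be continuous on $S(\pi,\rho_0)$ and holomorphic in its interior. Suppose that $F(z)=o(1)$ and
\begin{equation}\label{glue}
F(r,\pi)=g(F(r,-\pi))\qquad(0<r\le\rho_0).
\end{equation}
Then the germ of $F$ at $0$ extends to an element of $\Q^{\log}$. If $\lambda$ is not a root of unity, this element lies in $\Q$.
\end{theorem}

\begin{proof}
Put $m(\rho)=\sup_{S(\pi,\rho)}|F|$. This function is continuous and nondecreasing, and $m(\rho)=o(1)$.

\medskip\noindent
\emph{Step 1: Continuation.}
Choose $b$ so large that for $|w|\le1/b$ the maps $g$ and $g^{-1}$ are defined, are inverse to each other, and satisfy $|g^{\pm1}(w)|\le|w|+b|w|^2$. As long as an orbit of a small point $w$ stays in $\overline B(0,2|w|)$, each step increases the modulus by at most $4b|w|^2$. So by induction
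\[
|g^{\circ k}(w)|\le2|w|\qquad\text{if }k\in\mathbb Z\text{ and }4b(|k|+1)|w|\le1.
\]
Every $z\in\LL$ can be written as $\tau^kz_0$ with $|\arg z_0|\le\pi$, and then $|k|\le|\arg z|$. We may therefore define $F(z)=g^{\circ k}(F(z_0))$ on the open set
\[
E=\{(r,\varphi)\mid r<\rho_0,\ 4b(|\varphi|+1)m(r)<1\}.
\]
By \eqref{glue} the definitions agree on the rays $\varphi\in\pi+2\pi\mathbb Z$, so $F$ is holomorphic on $E$ by Morera's theorem. By construction
\begin{equation}\label{fe}
|F(z)|\le2m(|z|)\quad(z\in E),\qquad F(\tau z)=g(F(z))\quad(z,\tau z\in E).
\end{equation}
Note that $S(2\pi,\rho)\subset E$ for small $\rho$.

\medskip\noindent
\emph{Step 2: $m(r)=O(r^\varepsilon)$ for some $\varepsilon>0$.}
Write $\lambda=e^{2\pi i\alpha}$ with $0<\alpha<1$, and put $u(t)=t^{-\alpha}F(t)$. By \eqref{fe}, for small $\rho$ and $t,\tau t\in S(2\pi,\rho)$,
\[
|u(\tau t)-u(t)|=|t|^{-\alpha}\,\bigl|\lambda^{-1}g(F(t))-F(t)\bigr|\le K_1m(\rho)^2|t|^{-\alpha},
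\]
with $K_1$ independent of $\rho$. Apply Lemma~\ref{cauchy} with $n=0$ and $K=2m(\rho)\rho^{-\alpha}$. The integral $\int_0^\infty|z|^\alpha s^{-\alpha}(s+|z|)^{-1}ds$ is finite and independent of $z$, so
\[
|F(z)|\le4(|z|/\rho)^\alpha m(\rho)+K_2m(\rho)^2\qquad\text{on }S(\pi,\rho/2),
\]
with $K_2$ independent of $\rho$. Fix $\kappa\in\,]0,\frac12]$ with $4\kappa^\alpha\le\frac14$. Then $m(\kappa\rho)\le m(\rho)/2$ for all small $\rho$. The claim follows, with $\varepsilon$ defined by $\kappa^\varepsilon=\frac12$.

On the standard quadratic domain $W=\{(r,\varphi)\mid r<c\exp(-\sqrt{|\varphi|})\}$, where $c<1$, we have $|\varphi|\le\log^2r$. Since $(\log^2r+1)m(r)\to0$, we can fix $c$ so that $W\subset E$. By \eqref{fe}, $F(z)=O(|z|^\varepsilon)$ on $W$.

\medskip\noindent
\emph{Step 3: Linearization.}
Let $n\ge2$ and choose an integer $N\ge(n+1)/\varepsilon$. Let $v(w)$ be the column vector with entries $w,w^2,\dots,w^N$. The Taylor expansions of the powers of $g$ give
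\[
v(g(w))=Mv(w)+O(|w|^{N+1}),
\]
where $M$ is a triangular matrix with diagonal $\lambda,\lambda^2,\dots,\lambda^N$. By the Jordan normal form, $M=e^{2\pi iA}$ for a matrix $A$ with eigenvalues in $]-1,0]$, and $A$ can be taken diagonalizable if $M$ is. The entries of $z^{\pm A}=\exp(\pm A\log z)$ are linear combinations of functions $z^{\pm\beta}(\log z)^j$, with $\beta$ an eigenvalue of $A$. By Remark~\ref{logs},
\[
z^{-A}=O(|z|^{-\varepsilon})\quad\text{and}\quad z^{A}=O(|z|^{-1})\qquad\text{on }W.
\]
Now put $u(z)=z^{-A}v(F(z))$. Then $u(z)=O(1)$ on $W$. Since $(\tau z)^{-A}=z^{-A}M^{-1}$, for $z,\tau z\in W$ we have
\begin{equation}\label{jump}
u(\tau z)-u(z)=z^{-A}M^{-1}\bigl(v(g(F(z)))-Mv(F(z))\bigr)=O(|z|^{N\varepsilon})=O(|z|^{n+1}).
\end{equation}
Lemma~\ref{cauchy}, applied to each component with a fixed small $\rho$, shows that $u^{(n)}$ is bounded on $S(\pi,\rho/2)$. Integrating $n$ times along rays from $0$, we obtain a vector $p$ of polynomials with
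\begin{equation}\label{poly}
u(z)-p(z)=O(|z|^n)
\end{equation}
on $S(\pi,\rho/2)$. Any $z\in W$ is reached from a point with $|\arg|\le\pi$ by at most $\log^2|z|$ applications of $\tau^{\pm1}$, without leaving $W$. By \eqref{jump}, each of them changes $u-p$ by $O(|z|^{n+1})$. So \eqref{poly} holds on all of $W$. Multiplying by $z^A$ and taking first components, we get
\begin{equation}\label{approx}
F(z)=G_n(z)+O(|z|^{n-1})\qquad\text{on }W,
\end{equation}
where $G_n$, the first component of $z^Ap(z)$, is a finite sum of terms $P(\log z)z^\beta$ with $\beta$ real.

\medskip\noindent
\emph{Step 4: Conclusion.}
A nonzero finite sum of such terms with exponents at most $R$ is not $o(|z|^R)$ on the positive axis, as its leading term shows. Since $F=o(1)$, all exponents in $G_n$ are therefore positive. For the same reason, by \eqref{approx} and Remark~\ref{logs}, the part of $G_n$ with exponents at most $R$ is the same for all $n>R+1$. These parts define a series satisfying \eqref{expansion} on $W$, so $F\in\Q^{\log}$.

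If $\lambda$ is not a root of unity, the eigenvalues $\lambda,\dots,\lambda^N$ of $M$ are distinct. Then $A$ is diagonalizable and $z^A$ contains no logarithms, so $F\in\Q$.
\end{proof}

\begin{remark}
The hypothesis $\lambda\ne1$ was used only in Step~2. It cannot be dropped, as $F(z)=1/\log z$ and $g(w)=w/(1+2\pi iw)$ show.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{B}]
After a translation $\Phi(0)=0$. Write the attached corner $C$ as in \eqref{corner}. The map $w\mapsto w^d$ is a biholomorphism onto $C$ from the Jordan domain
\[
D=\{se^{i\psi}\mid 0<s<\delta^{1/d},\ \vartheta_1(s)/d<\psi<\vartheta_2(s)/d\}.
\]
The two sides $\Gamma_1,\Gamma_2$ of $D$ at $0$ are parametrized by $\gamma_j(s)=s\exp(i\vartheta_j(s)/d)$, $s\ge0$. Each $\gamma_j$ is holomorphic and invertible near $0$. So
\[
\sigma_j(w)=\gamma_j\bigl(\overline{\gamma_j^{-1}(w)}\bigr)=e^{2i\vartheta_j(0)/d}\,\overline w+O(|w|^2)
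\]
is a germ of an antiholomorphic involution that fixes $\Gamma_j$ pointwise.

Let $F=\Phi^{1/d}\colon\Phi^{-1}(C)\to D$. By Remark~\ref{attached} and (B2), $F$ extends continuously and injectively to a real interval around $0$, which it maps into $\partial D$, and $F(0)=0$. Near $0$ it therefore maps the positive axis into one side $\Gamma_j$ and the negative axis into the other side $\Gamma_k$. For small $r$ define
\[
F(r,-\varphi)=\sigma_j(F(r,\varphi))\qquad(0\le\varphi\le\pi).
\]
By the reflection principle, $F$ is now continuous on some $S(\pi,\rho_0)$ and holomorphic in its interior, and $F=o(1)$. With $g=\sigma_k\circ\sigma_j$ we have
\[
g(F(r,-\pi))=\sigma_k(F(r,\pi))=F(r,\pi).
\]
The germ $g$ is holomorphic and $g'(0)=e^{\pm2i\theta/d}$. This number differs from $1$ because $0<\theta\le2\pi$ and $d\ge3$. It is a root of unity only if $\theta/\pi$ is rational. So Theorem~\ref{mono} applies to $F$, and Remark~\ref{logs} gives the assertion for $\Phi=F^d$.
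\end{proof}

\section{Riemann maps and o-minimality}

It remains to pass from membership in $\Q$ to definability in two real variables. We follow \cite[\S3]{K}; see also \cite[\S5]{Mi}. The construction of $\RQ$ involves a $\C$-algebra $\Q_1^2$ of germs of holomorphic functions $f(z,y)$, where $z$ ranges over a standard quadratic domain and $y$ over a disc around $0\in\C$. We need only the following properties.

\begin{fact}[{\cite{KRS}}]\label{krs}
\leavevmode
\begin{itemize}
\item[a)] If $h\in\Q$, then $h(z(1+y))\in\Q_1^2$.
\item[b)] If $f\in\Q_1^2$ and $\psi$ is a holomorphic germ with $\psi(0)=0$, then $f(z,\psi(y))\in\Q_1^2$.
\item[c)] If $f\in\Q_1^2$ is real for positive $z$ and real $y$, then its restriction to $]0,\eta]\times[-\eta,\eta]$ is definable in $\RQ$ for some $\eta>0$.
\end{itemize}
\end{fact}

In a), the product is formed in $\LL$, with $\arg(1+y)$ near $0$. This is the regular blow-up substitution of \cite[Proposition~5.15]{KRS}, applied to $(z_1,z_2)\mapsto h(z_2)$; that $\Q$ is the one-variable class of that paper is \cite[Remarks~5.2]{KRS}. Part b) is contained in \cite[Proposition~5.10]{KRS}, and c) belongs to the construction of $\RQ$ in \cite[\S7]{KRS}.

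\begin{lemma}\label{sector}
If $h\in\Q$, then $h|_{\HH\cap B(0,\rho)}$ is definable in $\RQ$ for some $\rho>0$.
\end{lemma}

\begin{proof}
For $a\in[0,\pi]$ put $h_a(r,\varphi)=h(r,a+\varphi)$ and $h_a^*(r,\varphi)=\overline{h(r,a-\varphi)}$. Both are holomorphic, and they lie in $\Q$ because $\sqrt{|a\pm\varphi|}\le\sqrt a+\sqrt{|\varphi|}$. By a), and b) with $\psi(y)=e^{\pm iy}-1$, the functions
\[
f(z,y)=h_a(ze^{iy}),\qquad f^*(z,y)=h_a^*(ze^{-iy})
\]
lie in $\Q_1^2$. For $r>0$ and real $y$, the values of $(f+f^*)/2$ and $(f-f^*)/2i$ at $(r,y)$ are the real and imaginary parts of $h(r,a+y)$. By c), $h$ is definable on some rectangle $]0,\eta_a]\times[a-\eta_a,a+\eta_a]$. Finitely many of these rectangles cover a set $]0,\rho]\times[0,\pi]$, and polar coordinates on this set are definable in $\Ran$.
\end{proof}

We can now prove Theorem~A in the form of \cite[Theorem~3.3]{K}.

\begin{theorem}\label{A}
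Let $\Omega\subset\C$ be a bounded, simply connected, semianalytic domain such that the angle of each singular corner is an irrational multiple of $\pi$. Then every Riemann map $f\colon\Omega\to B(0,1)$ is definable in $\RQ$.
\end{theorem}

\begin{proof}
By compactness it suffices to show that $f^{-1}$ is definable near each point $\zeta$ of the closed disc. For $|\zeta|<1$ this is clear, since $f^{-1}$ is analytic there. For $|\zeta|=1$ choose a M\"obius transformation $\mu\colon\HH\to B(0,1)$ with $\mu(0)=\zeta$. As $\mu$ is semialgebraic, it suffices to show that $\Phi=f^{-1}\circ\mu$ is definable on some $\HH\cap B(0,\rho)$.

Let $C$ be the corner attached to $0$. If $C$ is not singular, then $\Phi$ maps a real interval around $0$ into a regular analytic arc. So it extends holomorphically across $0$ by the reflection principle, and is definable near $0$ in $\Ran$. If $C$ is singular, then $\Phi\in\Q$ by Theorem~\ref{B}, and Lemma~\ref{sector} applies.
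\end{proof}

\begin{corollary}
Theorem~\ref{A} also holds for unbounded, globally semianalytic, simply connected domains $\Omega\subsetneq\C$, if the corners at $\infty$, defined in the coordinate $1/w$, are included in the hypothesis. Every Riemann map between two domains satisfying the hypothesis is definable in $\RQ$.
\end{corollary}

\begin{proof}
The description in Section~1 holds at every boundary point in the Riemann sphere, so (B1) still applies. The proofs of Theorems~\ref{B} and~\ref{A} use only the continuity of $\Phi$ near $0$ and the corner attached to $0$. If $\Phi(0)=\infty$, we apply them to $1/\Phi$. For the second statement, factor the map through the unit disc.
\end{proof}

\end{document}
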